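\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[itemize]{topsep=0pt, leftmargin=2em}
\setlist[enumerate]{topsep=0pt, leftmargin=2.5em}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\HR}{\mathbb{H}^2\times\mathbb{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\df}{\mathrm{d}}

\title[The Plateau problem at infinity in $\HR$]{The Plateau problem at infinity for\\ minimal disks and $k$-noids in $\HR$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 53C42, 58E20}
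\keywords{Minimal surfaces, finite total curvature, asymptotic Plateau problem, Jenkins--Serrin problem, minimal $k$-noids}

\begin{document}

\begin{abstract}
We classify the complete simply connected minimal surfaces with finite total curvature in $\HR$ by pairs of coprime polynomials, and we compute modulo $2$ how many of them are asymptotic to a given generic polygon at infinity. The answer is read off a chain of horodisks, and extends the Jenkins--Serrin existence theorem to non-convex polygons. We also count the embedded genus $0$ surfaces asymptotic to $k$ generic vertical planes that bound a common region. Such planes bound a non-flat embedded surface with finite total curvature if and only if their geodesics fail to minimize length. Finally, we complete the classification of the surfaces with total curvature $-4\pi$.
\end{abstract}

\maketitle

\section{Introduction}

The behavior at infinity of complete minimal surfaces with finite total curvature in $\HR$ is well understood. By the work of Hauswirth and Rosenberg~\cite{HR}, Hauswirth, Nelli, Sa Earp and Toubiana~\cite{HNST}, and Hauswirth, Menezes and Rodríguez~\cite{HMR}, they are the proper minimal surfaces of finite topology whose ends are asymptotic to \emph{admissible polygons}. Such a polygon is encoded by a cyclic sequence $\Gamma=(\xi_1,\dots,\xi_{2m})$ in $\partial_\infty\HH$ whose consecutive terms are distinct. Its side $\sigma_i$ is the geodesic from $\xi_i$ to $\xi_{i+1}$, placed at height $+\infty$ if $i$ is odd (an \emph{upper} side) and at height $-\infty$ if $i$ is even (a \emph{lower} side). Ideal vertical lines connect consecutive sides. If the surface $\Sigma$ is orientable, has genus $g$ and $k$ ends, and its polygons have $2m$ sides altogether, then
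\begin{equation}\label{eqn:GB}
\int_\Sigma K=2\pi(2-2g-k-m).
\end{equation}

The Plateau problem at infinity asks which polygons do occur. A version for ends was proposed in~\cite{HNST}, and Castro-Infantes and Manzano~\cite{CM} point to the global question as a basic difficulty of the theory. The known results are of three kinds:
\begin{itemize}
\item A convex polygon bounds a graph, called a Scherk graph, precisely when it satisfies the Jenkins--Serrin conditions, and the graph is unique up to vertical translations~\cite{CR,MRR}. Further obstructions, and the area-minimizing problem, are studied in~\cite{KM,Cos}.
\item Some symmetric non-convex polygons bound minimal disks obtained by reflection. These are the twisted Scherk surfaces of Pyo and Rodríguez~\cite{PR} and the recent examples of Castro-Infantes and Rodríguez~\cite{CIR}.
\item Two vertical planes bound a connected surface only if it is a horizontal catenoid~\cite{HNST}. For $k\geq3$ planes there are examples obtained by conjugation~\cite{MorRod,Pyo,CM} and by gluing~\cite{MMR}, in which the planes are either an outcome of the construction or in a special position.
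\end{itemize}

In this paper we give existence criteria that apply to every generic polygon and to every generic family of planes bounding a common region. No symmetry is assumed, and the solutions need not be stable. We start by listing all the disks.

\begin{theorem}\label{thm:disks}
Let $m\geq2$. Each pair of coprime monic polynomials with $\deg p+\deg q=m-1$ determines a complete minimal immersion $X_{p,q}:\C\to\HR$ with total curvature $-2\pi(m-1)$. Its height is $\operatorname{Re}\int pq\,\df z$, and its normal points downwards at the zeros of $p$ and upwards at the zeros of $q$. Every complete non-flat simply connected minimal surface with finite total curvature is congruent to one of these.
\end{theorem}

We say that $\Gamma$ is \emph{balanced} if there are horodisks $H_i$ centered at $\xi_i$ such that $H_i$ and $H_{i+1}$ are tangent for all $i$. This expresses the vanishing of the vertical flux, so it is necessary for $\Gamma$ to bound a surface. A \emph{diagonal} is a pair $d=\{i,j\}$ of non-consecutive indices of opposite parity. The signed distance $D_d\in[-\infty,\infty)$ between $H_i$ and $H_j$ does not depend on the chosen chain of horodisks. We call $d$ \emph{overlapping} if $D_d<0$ and \emph{tangent} if $D_d=0$. Two diagonals \emph{interlace} if their four indices are distinct and alternate in the cyclic order of $\{1,\dots,2m\}$. A balanced polygon is \emph{generic} if its vertices are distinct and no diagonal is tangent. Define
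\[
N(\Gamma)=\#\{\text{sets of pairwise non-interlaced overlapping diagonals}\},
\]
the empty set included. Our main result is the following.

\begin{theorem}\label{thm:plateau}
Every generic balanced polygon $\Gamma$ with $N(\Gamma)$ odd bounds a complete, possibly branched, minimal disk with finite total curvature. For almost every balanced $\Gamma$, the number of complete immersed minimal disks with finite total curvature bounded by $\Gamma$, up to vertical translations, is finite and congruent to $N(\Gamma)$ modulo $2$.
\end{theorem}

The Jenkins--Serrin conditions for a convex polygon say that $D_d>0$ for all $d$, which gives $N(\Gamma)=1$. For embedded polygons we also obtain a recursive formula for the parity of the number of embedded solutions, see Proposition~\ref{prop:embedded}.

Now let $\gamma_1,\dots,\gamma_k$ be geodesics with distinct endpoints that bound a common region of $\HH$, labeled cyclically. If $S\subset\{1,\dots,k\}$ has at least two elements, the $\gamma_j$ with $j\in S$ are alternate sides of an ideal polygon. Let $D_S$ be the length of the remaining sides minus the length of these $\gamma_j$, both measured outside small horodisks. We call $S$ \emph{minimizing} if $D_{S'}>0$ for all $S'\subset S$ with $|S'|\geq2$. Define $n(S)\in\mathbb Z_2$ recursively by
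\begin{equation}\label{eqn:cumulant}
\sum_{\pi}\prod_{A\in\pi}n(A)=\begin{cases}1&\text{if $S$ is minimizing,}\\0&\text{otherwise,}\end{cases}
\end{equation}
where $\pi$ runs over the non-crossing partitions of $S$.

\begin{theorem}\label{thm:knoids}
Assume that no $D_S$ vanishes. The number of connected properly embedded minimal surfaces of genus $0$ with finite total curvature asymptotic to the planes $\gamma_j\times\R$, $j\in S$, counted up to vertical translations as a degree modulo $2$, is $n(S)$. In particular, one exists if $n(S)=1$.

Moreover, the $k$ planes are the asymptotic boundary of a non-flat, possibly disconnected, properly embedded minimal surface with finite total curvature if and only if $D_S<0$ for some $S$.
\end{theorem}

The surfaces with total curvature $-2\pi$ were classified in~\cite{PR}. For the next value, Castro-Infantes and Rodríguez~\cite{CIR} determined the possible asymptotic configurations of embedded examples, and asked whether the twisted Scherk surfaces are the only ones with their configurations. The answer is negative. We write $T_a=X_{z-a,z+a}$.

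\begin{theorem}\label{thm:4pi}
A complete orientable minimal surface with total curvature $-4\pi$ is a horizontal catenoid, a Scherk graph over an ideal hexagon, or one of the pairwise non-congruent surfaces $T_a$ with $a\neq0$ and $0\leq\arg a\leq\frac\pi6$. The twisted Scherk surfaces among them have $\arg a=\frac\pi6$. Furthermore:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $T_a$ is embedded if and only if $\arg a>0$ and no two sides of its polygon at the same height cross. These values of $a$ contain an open set.
\item An admissible polygon with six distinct vertices bounds a complete minimal disk with finite total curvature if and only if it is balanced, generic, and has an even number of overlapping diagonals.
\end{enumerate}
\end{theorem}

Thus the criterion of Theorem~\ref{thm:plateau} is sharp for hexagons. We do not claim that it is necessary for larger polygons.

The proofs compute the degree of the map that sends a surface to its boundary, an idea due to Tomi and Tromba~\cite{TT} and developed by White~\cite{White} for compact boundaries. The Euclidean counterpart of Theorem~\ref{thm:knoids} is the problem solved by Cosín and Ros~\cite{CoR}. In our setting the boundary map is not proper, because a surface can break into pieces that drift apart vertically. We show that this happens only along explicit walls, and we compute the jump of the degree across each of them. Theorem~\ref{thm:disks} is a signed version of the description of polynomial harmonic diffeomorphisms in~\cite{Wan,HTTW}, and is close to the theory of Higgs bundles with irregular singularities~\cite{BB}. The strip decompositions that we use appear in~\cite{Bar,GMN}.

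Section~\ref{sec:prelim} contains the representation of the surfaces and the proof of Theorem~\ref{thm:disks}. Theorem~\ref{thm:plateau} is proved in Section~\ref{sec:disks}, which ends with a discussion of embeddedness. Sections~\ref{sec:knoids} and~\ref{sec:4pi} deal with Theorems~\ref{thm:knoids} and~\ref{thm:4pi}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The representation}
Let $p,q$ be holomorphic functions on a simply connected domain, and let $v$ be a real solution of
\begin{equation}\label{eqn:v}
\Delta v=\tfrac14\left(e^{2v}|q|^4-e^{-2v}|p|^4\right).
\end{equation}
The forms $\frac12(e^{-v}p^2\df z-e^{v}\bar q^2\df\bar z)$ and $-{*\df v}$ satisfy the structure equations of $\HH$ as a complex coframe and its connection form. They integrate to a harmonic map $x$ into $\HH$, unique up to orientation-preserving isometries. Set
\[\Phi=pq\,\df z=\df w,\qquad w=h+iu.\]
Then $X=(x,h)$ is conformal and harmonic, and its branch points are the common zeros of $p$ and $q$.

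Conversely, every non-horizontal minimal immersion of a simply connected domain has this form, see also~\cite{HST}. Indeed, in a holomorphic frame of $x^*T\HH$ of length $e^{-v}$, the two parts of $\df x$ give holomorphic forms without common zeros whose product is $\Phi^2$, so both are squares.

Away from the zeros of $\Phi$, the function $\omega=\log|p/q|-v$ satisfies
\begin{equation}\label{eqn:sinh}
\Delta\omega=\sinh\omega\cosh\omega
\end{equation}
in the flat metric $|\Phi|^2$. The induced metric is $\cosh^2\!\omega\,|\Phi|^2$ and the angle function is $\tanh\omega$. In a suitable orthonormal frame, whose connection form is $*\df\omega$, we have
\begin{equation}\label{eqn:dx}
\df x=\sinh\omega\,\df h+i\cosh\omega\,\df u.
\end{equation}
The singularities of $\omega$ are prescribed by a \emph{splitting} of $\Phi$, that is, a decomposition of its divisor into two effective divisors, those of $p$ and $q$.

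\begin{lemma}\label{lem:omega}
Let $\Phi$ be a holomorphic form with finitely many zeros on a non-compact Riemann surface, such that $|\Phi|^2$ is complete. For each splitting there is a unique solution of~\eqref{eqn:sinh} with the corresponding singularities that tends to $0$ at infinity. If $r$ is the flat distance to the zeros of $\Phi$, then, for a universal constant $C$:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $|\omega|+|\nabla\omega|\leq Cre^{-r}$ where $r\geq1$.
\item If two split forms agree on an open set, and $r\geq L\geq1$ on its boundary for both of them, then their solutions differ by at most $CLe^{-L}$ on that set.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\omega=\omega_0+f$, where $\omega_0$ has the prescribed singularities and is supported in a compact neighborhood $K$ of the zeros. Take a smooth metric equal to $|\Phi|^2$ outside $K$. Since $e^{\pm2\omega_0}|\Phi|^2$ is smooth, the equation becomes $\Delta f=Q(z,f)$, where $Q$ is smooth, non-decreasing in $f$, and equal to $\sinh f\cosh f$ outside $K$. Choose a compactly supported $\varphi\geq0$ with $\Delta\varphi\leq-1$ on $K$. For $1\ll M\ll M'$, the functions $\pm(M\varphi+M')$ are a supersolution and a subsolution, so a solution exists.

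The Keller--Osserman estimate bounds $|\omega|$ universally where $r\geq\frac12$. Since $\Delta|\omega|\geq|\omega|$, comparison with the Bessel function $I_0$ on flat disks gives (a). The difference of two solutions with the same singularities is smooth and obeys the maximum principle. This gives uniqueness and (b).
\end{proof}

We write $X_{p,q}$ for the map given by Lemma~\ref{lem:omega} when $p,q$ are monic polynomials, even if they have common zeros.

\begin{proof}[Proof of Theorem~\ref{thm:disks}]
If $p,q$ are coprime, $X_{p,q}$ is an immersion. By Lemma~\ref{lem:omega}(a), its metric is exponentially asymptotic to a flat cone of angle $2\pi m$. Hence it is complete and has total curvature $-2\pi(m-1)$.

Conversely, a complete simply connected surface with finite total curvature is conformally $\C$, its form $\Phi$ is polynomial, and its angle function tends to $0$ at infinity~\cite{HR,HNST}. After an affine change of $z$ and a change of holomorphic frame, $p$ and $q$ are coprime monic polynomials. Uniqueness in Lemma~\ref{lem:omega} identifies the surface with $X_{p,q}$, which is a vertical plane if $p=q=1$.
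\end{proof}

\subsection{The polygon at infinity}
Let $\M_m$ be the space of pairs $(p,q)$ of monic polynomials such that $pq$ has degree $m-1$ and its roots add up to zero. It consists of $m$ copies of $\C^{m-2}$. We normalize $w(0)=0$.

For large $R$, the set $\{|u|>R\}$ consists of flat half-planes $E_1,\dots,E_{2m}$, with $(-1)^iu>0$ on $E_i$. Similarly, $\{|h|>R\}$ consists of half-planes $V_1,\dots,V_{2m}$. We label them so that $V_i$ meets $E_i$ and $E_{i+1}$, and $V_1$ contains the end of the positive real axis.

Following Penner~\cite{Pen}, we represent horodisks by vectors $\pm\eta\in\R^2\setminus\{0\}$, so that $|\det(\eta,\eta')|=e^{D/2}$ if $D$ is their signed distance. Let $f_+$ and $f_-$ be the two horodisks tangent at $x$ and centered at the forward and backward endpoints of the geodesic with direction $x_u$. With suitable orientations, \eqref{eqn:dx} says that $F=(f_+,f_-)\in\mathrm{SL}_2(\R)$ satisfies
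\begin{equation}\label{eqn:frame}
\df F=\frac12F\begin{pmatrix}\cosh\omega\,\df u&\sinh\omega\,\df h+{*\df\omega}\\ \sinh\omega\,\df h-{*\df\omega}&-\cosh\omega\,\df u\end{pmatrix}.
\end{equation}
By Lemma~\ref{lem:omega}(a), this system is exponentially close to a constant diagonal one. Integrating it gives two facts:
\begin{itemize}
\item As $u\to\pm\infty$ in $E_i$, the vector $e^{-|u|/2}f_\pm$ tends to a limit $\eta_i$ independent of $h$.
\item As $w\to\infty$ in $V_i$ within a cone $|u|\leq c|w|$, $c<1$, the matrix $G=F\operatorname{diag}(e^{-u/2},e^{u/2})$ tends to a matrix with columns $\pm\eta_i$ and $\pm\eta_{i+1}$, in some order.
\end{itemize}
Therefore the horodisks $H_i$ given by the $\eta_i$ form a tangent chain, and $X_{p,q}$ is proper and asymptotic to the balanced polygon of their centers $\xi_i$. The level lines in $V_i$ converge to $\sigma_i$, with $u$ as arc length. If $b_i$ is the Busemann function that vanishes on $\partial H_i$ and increases towards $\xi_i$, then $b_i(x)-|u|\to0$ in $E_i$. All these convergences are exponential in $r$. We abbreviate $[i,j]=\det(\eta_i,\eta_j)$.

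\begin{lemma}\label{lem:smooth}
If the frame of $X_{p,q}$ is fixed at $z=0$, the vectors $\eta_i$ depend smoothly on $(p,q)\in\M_m$.
\end{lemma}

\begin{proof}
Locally in $\M_m$, write $v=\chi\log|p/q|+f$, where $\chi$ is a fixed function that vanishes on a large disk and equals $1$ near infinity. Equation~\eqref{eqn:v} defines a smooth map on the bounded Hölder spaces of the metric $(1+|z|^2)^{m-1}|\df z|^2$. Its linearization is $\Delta-V$, where $V\geq0$ is bounded below by a positive constant outside a compact set. The barriers of Lemma~\ref{lem:omega} show that it is invertible, so $f$ depends smoothly on $(p,q)$.

Differentiating the equation and applying the maximum principle, we see that all derivatives of $\omega$ with respect to the parameters decay exponentially. Hence the limits that define the $\eta_i$, taken along fixed rays of the $z$-plane, converge together with all their derivatives.
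\end{proof}

\subsection{The flat structure}
A path is \emph{horizontal} if $h$ is constant and $u$ is monotone along it, and \emph{vertical} if $u$ is constant and $h$ is monotone. Such paths are geodesics of $|\Phi|^2$, and they may pass through zeros of $\Phi$. We will use three elementary properties of the polynomial $w$.
\begin{enumerate}[label=(P\arabic*)]
\item Removing the critical components of the level sets of $h$ leaves $2m$ half-planes and finitely many \emph{strips}. The level lines of a strip join $E_i$ to $E_j$ for some diagonal $\{i,j\}$, and the diagonals of two strips do not interlace.
\item From a zero of order $\mu$ there start $\mu+1$ horizontal paths with increasing $u$, and they end in distinct $E_i$. A component of $\{u>c\}$ containing $\nu$ zeros, counted with multiplicity, contains $\nu+1$ of the $E_i$. The paths that start from these zeros link all of those $E_i$ together. The same holds for $-u$, and for $\pm h$ with vertical paths and the $V_i$.
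\item A subset of $\M_m$ on which the differences of critical values of $w$ are bounded is relatively compact. Otherwise, rescaling would produce a monic centered polynomial other than $z^m+\mathrm{const}$ with a single critical value.
\end{enumerate}

\begin{lemma}\label{lem:coarse}
There is $C=C(m)$ such that $\operatorname{dist}(x(z),x(z'))\leq|u(z)-u(z')|+C$ whenever $z$ and $z'$ are joined by a horizontal or vertical path.
\end{lemma}

\begin{proof}
Around each zero choose a flat ball of radius between $1$ and $2m+1$ on whose boundary $r\geq1$. The image of this boundary has bounded length. Since distance functions of $\HH$ are convex and $x$ is harmonic, the image of the ball has bounded diameter. The balls are convex, so the path meets each of them in an interval. On the rest of the path, $\cosh\omega-1$ and $|\sinh\omega|$ have bounded integral by Lemma~\ref{lem:omega}(a), and we conclude by~\eqref{eqn:dx}.
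\end{proof}

\section{The Plateau problem for disks}\label{sec:disks}

Let $\PP_m$ be the space of balanced polygons with $2m$ labeled vertices, at least three of them distinct, up to orientation-preserving isometries. A polygon is balanced when the alternating sum of the numbers $\log|\xi_i-\xi_{i+1}|$ vanishes. The derivative of this sum with respect to $\xi_i$ is non-zero unless $\xi_{i-1}=\xi_{i+1}$. Hence $\PP_m$ is a manifold of dimension $2m-4$, like $\M_m$.

By Lemma~\ref{lem:smooth}, sending $X_{p,q}$ to its polygon defines a smooth map $B$ from an open subset of $\M_m$ to $\PP_m$. If $B$ is proper over a neighborhood of $\Gamma$, we denote by $n(\Gamma)\in\mathbb Z_2$ its degree at $\Gamma$. Our goal is to show that $n=N$ modulo $2$.

The two points of $\M_2$ are $(1,z)$ and $(z,1)$. By symmetry, their polygons are the ideal square with its two orientations. These are the only generic elements of $\PP_2$, so $n=N=1$ if $m=2$.

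\subsection{Compactness}
Let $\G_m\subset\PP_m$ be the open set of polygons in which no three vertices coincide, at most one pair of even vertices coincide, and at most one pair of odd vertices coincide.

\begin{lemma}\label{lem:compact}
Consider a sequence in $\M_m$ whose polygons converge to $\Gamma\in\G_m$. The oscillation of $u$ on the zeros of $\Phi$ is bounded. If the sequence diverges, then along a subsequence the height of some strip tends to infinity, and the diagonal of any such strip is tangent in $\Gamma$.
\end{lemma}

\begin{proof}
Place the surfaces so that the vertices converge, and add constants to $u$ so that $H_1$ converges. Then all the $H_i$ converge. If a horizontal path leads from $z$ to $E_i$, Lemma~\ref{lem:coarse} gives
\begin{equation}\label{eqn:busemann}
b_i(x(z))\geq(-1)^iu(z)-C.
\end{equation}
The sum $b_i+b_j$ is bounded above when $\xi_i$ and $\xi_j$ have distinct limits. So there is $C_0$ such that $u\leq C_0$ at every zero that is joined to two even vertices with distinct limits.

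All other zeros are joined only to the even pair $E_a,E_b$ with a common limit vertex. By (P2), at most one zero $z_*$ has $u(z_*)>C_0$, and it is simple. Suppose that $u(z_*)\to\infty$. By Lemma~\ref{lem:omega}(b), the surfaces converge around $z_*$, after isometries, to the surface bounded by a square. The two horizontal paths leaving $z_*$ with decreasing $u$ therefore follow geodesic rays with different directions until they reach $u=C_0+1$. The images of the two points reached are at diverging distance.

On the other hand, each of these points lies on a horizontal path from $E_a$ to some $E_j$ with $j$ odd. By~\eqref{eqn:busemann}, $b_a$ and $b_j$ are bounded below at its image. Since no three vertices of $\Gamma$ coincide, both images stay in a compact set, which is a contradiction. Thus $u$ is bounded above on the zeros, and likewise below.

If all strips have bounded height, the sequence is relatively compact by (P1) and (P3). If the strip of $\{i,j\}$ has diverging height, then integrating~\eqref{eqn:frame} along its middle line gives $|[i,j]|\to1$.
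\end{proof}

In particular, $n$ is defined and locally constant on the polygons of $\G_m$ without tangent diagonals.

\subsection{Crossing a wall}
A diagonal $d$ cuts $\Gamma$ into a polygon $\Gamma'$, with $2m'$ vertices, having $d$ as a lower side, and a polygon $\Gamma''$, with $2m''$ vertices, having $d$ as an upper side. Here $m'+m''=m+1$. The diagonal is tangent if and only if both halves are balanced.

Among polygons with distinct vertices, $D_d$ is a submersion, because each half has a vertex off $d$. The \emph{wall} $W_d=\{D_d=0\}$ is locally the product of $\PP_{m'}\times\PP_{m''}$ and a line. The last coordinate slides $\Gamma''$ along $d$.

There is a corresponding operation on surfaces. Let $\U$ be a relatively compact open subset of $\M_{m'}\times\M_{m''}\times\R$. Given a point of $\U$, with last coordinate $s$, and a large $T$, remove the part $h'<-T/2$ of the half-plane of $d$ from the first flat surface. Remove the part $h''>T/2$ of the half-plane of $d$ from the second one, and paste along the resulting lines by $w''=w'+T+is$.

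The pasted surface is simply connected, and $w'$ extends to a proper holomorphic function of degree $m$ on it. With the inherited splitting, it is therefore an element of $\M_m$. The resulting map $\U\times(T_0,\infty)\to\M_m$ is injective, since it is undone by cutting the strip of $d$, and continuous by (P3). It is an open embedding by invariance of domain.

By Lemma~\ref{lem:omega} and~\eqref{eqn:frame}, as $T\to\infty$ the polygon of the pasted surface converges, uniformly on $\U$, to the polygon $B_\infty\in W_d$ obtained by joining the two given polygons along $d$ with shift $s$.

\begin{lemma}\label{lem:wall}
Let $\Gamma$ have distinct vertices and exactly one tangent diagonal $d$. If $\Gamma_+$ and $\Gamma_-$ are nearby polygons on opposite sides of $W_d$, then
\[n(\Gamma_+)+n(\Gamma_-)=n(\Gamma')\,n(\Gamma'').\]
\end{lemma}

\begin{proof}
The halves $\Gamma'$ and $\Gamma''$ are generic, so $B_\infty^{-1}(\Gamma)$ is compact by Lemma~\ref{lem:compact}. The map $B_\infty$ covers the product of the two boundary maps and is a translation in the shift. Hence its degree at $\Gamma$ is $n(\Gamma')n(\Gamma'')$.

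Identify a neighborhood of $\Gamma$ with an open set of $\R\times W_d$, with $D_d$ as first coordinate. Let $\U$ be a small neighborhood of $B_\infty^{-1}(\Gamma)$, and let $J=[-\varepsilon,\varepsilon]\times\{\Gamma\}$, with endpoints $\Gamma_\pm$. In a divergent sequence of $B^{-1}(J)$, only the strip of $d$ can become infinitely high. By Lemma~\ref{lem:compact} and (P3), the sequence eventually lies in $\U\times(T_0,\infty)$, with $T\to\infty$.

Take $T_1$ so large that $\overline\U\times[T_1,\infty)$ misses $B^{-1}(\Gamma_\pm)$ and $\partial\U\times[T_1,\infty)$ misses $B^{-1}(J)$. Remove $\U\times(T_1,\infty)$ from $\M_m$. What remains of $B^{-1}(J)$ is compact, and it has a neighborhood that is a manifold with boundary contained in $\U\times\{T_1\}$.

For a generic approximation of $B$, the preimage of $J$ is a compact $1$-manifold, so it has an even number of endpoints. Hence $n(\Gamma_+)+n(\Gamma_-)$ is the degree at $\Gamma$ of the $W_d$-component of $B$ on $\U\times\{T_1\}$. For large $T_1$ this is the degree of $B_\infty$.
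\end{proof}

We need to know what else a generic path of polygons can meet. All the sets involved are semialgebraic.

\begin{lemma}\label{lem:strata}
Let $m\geq3$. Outside a subset of codimension $2$, a non-generic polygon in $\PP_m$ either is a hexagon with three coinciding vertices, or lies in $\G_m$ and satisfies one of the following:
\begin{enumerate}[label=\emph{(\roman*)}]
\item Its vertices are distinct and exactly one diagonal is tangent.
\item No diagonal is tangent.
\item $\xi_a=\xi_{a+2}$ for some $a$, the vertex $\xi_{a+1}$ differs from $\xi_{a-1}$ and $\xi_{a+3}$, and the tangent diagonals are $\{a-1,a+2\}$ and $\{a,a+3\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex \emph{free} if it coincides with no other vertex and its two neighbors are distinct. Moving a free vertex unbalances the polygon. Hence the polygons with exactly two independent coincidences and a free vertex have codimension at least $2$ in $\PP_m$. So do those with three or more independent coincidences.

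With exactly two coincidences there is always a free vertex, unless $m=3$ and either three vertices coincide, or $\xi_a=\xi_{a+2}$ and $\xi_{a+3}=\xi_{a+5}$. The latter case is generically of type (iii), since moving $\xi_{a+1}$ changes the third diagonal.

Consider now the polygons with exactly one given coincidence. If both halves of $d$ have a free vertex off $d$, balancing them imposes two independent conditions, so $d$ is generically not tangent. Such vertices are missing only for the two diagonals in (iii), which are then always tangent because $H_a=H_{a+2}$.

Finally, suppose that the vertices are distinct and $d$ is tangent. A diagonal that does not interlace $d$ is tangent only on a wall of $\PP_{m'}$ or $\PP_{m''}$. If $\{i,j\}$ interlaces $d$, then $[i,j]=c_1e^{s/2}+c_2e^{-s/2}$ as a function of the shift, with $c_1c_2\neq0$. In both cases a second tangency has codimension $2$.
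\end{proof}

\begin{lemma}\label{lem:terminal}
If $m\geq3$, every generic polygon can be joined in $\G_m$ to a generic polygon that has $N$ even and is not in the image of $B$.
\end{lemma}

\begin{proof}
Choose signs so that $[i,i+1]=1$ for $1\leq i\leq5$. For $\lambda\in(0,1]$, replace $\eta_2,\eta_3,\eta_4,\eta_5$ by
\[
\frac{\eta_1+\lambda\eta_3}{\lambda[1,3]},\qquad\lambda\eta_3,\qquad\frac{\eta_4}{\lambda},\qquad\frac{\eta_4+\lambda\eta_6}{[4,6]}.
\]
This is a path of tangent chains, which gives the original one at $\lambda=1$. Only $\xi_2$ and $\xi_5$ move, and they tend to $\xi_1$ and $\xi_4$ as $\lambda\to0$. If $m=3$, the path lies in $\G_3$. If $m\geq4$, it can be perturbed into $\G_m$ by Lemma~\ref{lem:strata}. Take a generic polygon close to the one given by a small $\lambda$.

In this polygon, every diagonal at the vertex $3$ overlaps, and no diagonal at $2$ or $4$ does. Given a set of non-interlaced overlapping diagonals, disregard those at $3$ and cut along the others. The piece that contains $1,2,3,4,5$ has a next vertex $l$, which is even. Adding or deleting the diagonal $\{3,l\}$ defines an involution without fixed points on such sets. Hence $N$ is even.

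Since $\xi_1$ and $\xi_2$ are very close, there is an ideal square $Q$ with two opposite sides that strictly separate them from all other vertices. Let $f$ be the Scherk function on $Q$ with value $+\infty$ on these two sides. Suppose that $X=(x,h)$ is bounded by our polygon. By the maximum principle with vertical planes, $x$ takes values in the convex hull of the vertices. This hull meets $\overline Q$ in a compact set away from the other two sides of $Q$.

The set $x^{-1}(Q)$ is non-empty because the surface is connected. The function $h$ is bounded above on it because no upper side of the polygon meets $\overline Q$. By properness, $h-f\circ x$ attains a maximum there, which contradicts the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plateau}]
We show by induction on $m$ that $n=N$ modulo $2$ on generic polygons. The case $m=2$ has been checked. For $m\geq3$, the equality holds at the end of the path given by Lemma~\ref{lem:terminal}. After a perturbation, the path meets finitely many non-generic polygons, all of the types in Lemma~\ref{lem:strata}. It remains to see that $n+N$ does not change at any of them.

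At type (i), $N$ changes by the number of sets that contain $d$, which is $N(\Gamma')N(\Gamma'')$. By Lemma~\ref{lem:wall} and induction, $n$ changes by the same amount modulo $2$. At type (ii), both numbers are locally constant.

At type (iii), $B$ is still locally proper. Otherwise, exactly one strip would have diverging height, since the two tangent diagonals interlace. Cutting it would exhibit a quadrilateral with $\xi_a=\xi_{a+2}$ as the polygon of a point of $\M_2$, which is impossible. So $n$ does not change. As for $N$, choose signs so that $[i,i+1]=1$ for $a-1\leq i\leq a+2$. The Plücker relation
\begin{equation}\label{eqn:plucker}
[i,i+3]=[i,i+2]\,[i+1,i+3]-1
\end{equation}
shows that each of the two tangent diagonals changes its status exactly when $[a,a+2]$ changes sign. They never belong to the same set. Each of them belongs to as many sets as there are in the polygon left after cutting off its quadrilateral. These two polygons agree, because $H_a=H_{a+2}$. Hence $N$ changes by an even number.

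If $N(\Gamma)$ is odd, it follows that $\Gamma$ is in the image of $B$. By Sard's theorem, almost every $\Gamma$ is generic, is a regular value of $B$, and is not the image of a pair with a common zero. Then $B^{-1}(\Gamma)$ is finite and has the parity of $N(\Gamma)$. By Theorem~\ref{thm:disks}, its points are the immersed disks bounded by $\Gamma$, up to vertical translations.
\end{proof}

\subsection{The embeddedness problem}\label{subsec:embedded}
A polygon is \emph{embedded} if its vertices are distinct and no two sides at the same height cross. Among the surfaces with embedded polygon, embeddedness is an open and closed condition.

It is open because, by the uniform exponential asymptotics, the surfaces are embedded outside a locally uniform compact set. It is closed because a limit of embedded surfaces has no transverse self-intersections. By the maximum principle such a limit is an embedding or a multiple cover, and the asymptotic behavior excludes the latter.

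Therefore the restriction of $B$ to embedded surfaces has a degree $e(\Gamma)\in\mathbb Z_2$ at each generic embedded polygon, and $e(\Gamma)=1$ implies that $\Gamma$ bounds an embedded disk. Call a diagonal $d$ \emph{simple} if the lower sides of $\Gamma'$ and the upper sides of $\Gamma''$, with $d$ counted once, are pairwise disjoint.

\begin{proposition}\label{prop:embedded}
A generic embedded polygon $\Gamma$ with $m\geq3$ has an upper side and a lower side without common vertices, each of which joins two vertices that are adjacent on $\partial_\infty\HH$. Shrink both sides, keeping the polygon balanced, along a generic path that ends when the upper one is sufficiently small. Then
\[e(\Gamma)=\sum e(\Gamma')\,e(\Gamma''),\]
where the sum runs over the crossings of walls $W_d$ with $d$ simple. Together with $e=1$ for squares, this determines $e$ recursively.
\end{proposition}

\begin{proof}
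At each height there are at least two sides joining adjacent points. If each such upper side met each such lower side, we would have $m=2$. Shrinking the two chosen sides changes the balancing sum monotonically and in opposite directions, so the path exists, and it consists of embedded polygons. At its end $e=0$, by the barrier in Lemma~\ref{lem:terminal}.

For large $T$, the upper part of a pasted surface is close to the union of the first piece and the vertical planes over the other upper sides of $\Gamma''$. The lower part has a symmetric description. If $d$ is simple, these planes cross no side of $\Gamma'$, so they miss the first piece, and similarly below. In that case the pasted surface is embedded exactly when both pieces are. If $d$ is not simple, two sheets cross at an intermediate height. Now apply the proof of Lemma~\ref{lem:wall} to embedded surfaces.
\end{proof}

\section{The Plateau problem for $k$-noids}\label{sec:knoids}

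Let $\mathcal X_k$ be the space of configurations $(\gamma_1,\dots,\gamma_k)$ as in Theorem~\ref{thm:knoids}, up to orientation-preserving isometries. It is a connected manifold of dimension $2k-3$.

By~\cite[Theorem~6]{HMR}, a connected properly embedded surface with finite total curvature asymptotic to such planes, $k\geq2$, is a vertical bigraph with a horizontal plane of symmetry. By conservation of the vertical flux, its curves of symmetry have the same total length as the $\gamma_j$, measured outside shrinking horodisks. These curves are not geodesics, and they include arcs joining the endpoints of consecutive $\gamma_j$. Hence, whatever the genus,
\begin{equation}\label{eqn:necessary}
D_S<0\quad\text{if the planes indexed by $S$ bound such a surface.}
\end{equation}

\subsection{The moduli space}
Let $\mathcal N_k$ be the set of pairs $(q,t)$, where $(1,q)\in\M_k$ and $t$ is smaller than all the critical values of $h$. It is a manifold of dimension $2k-3$. The region $U=\{h\geq t\}$ is simply connected and has $k$ boundary lines, so its double is a sphere with $k$ punctures.

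Apply Lemma~\ref{lem:omega} to the double, with $\omega=+\infty$ at the zeros in $U$ and $\omega=-\infty$ at their mirror images. The solution is odd, and positive inside $U$. The immersion of $U$ extends by reflection in a horizontal plane to a complete surface of genus $0$, whose $k$ ends are asymptotic to the planes over $\gamma_j=\sigma_{2j-1}$. By uniqueness and Lemma~\ref{lem:omega}(a), these geodesics depend continuously on $(q,t)$. The lines of $\partial U$ are mapped with unit speed to curves with geodesic curvature $\omega_h>0$.

Conversely, the upper half of a symmetric bigraph of genus $0$ is a disk. Attaching flat half-planes to its boundary lines gives a polynomial form $\Phi$, so the bigraph comes from $\mathcal N_k$.

As in Section~\ref{subsec:embedded}, the embedded surfaces form an open and closed subset $\mathcal E_k$ of the part of $\mathcal N_k$ lying over $\mathcal X_k$.

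\begin{lemma}\label{lem:knoid-compact}
Consider a sequence in $\mathcal E_k$ whose configurations converge in $\mathcal X_k$. On the zeros of $\Phi$ in $U$, the oscillation of $u$ is bounded and $h-t$ is bounded away from $0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:coarse} holds in $U$ with the same proof, because $\omega=0$ on $\partial U$. From each zero $z$, vertical paths lead up to at least two different $\gamma_j$. So $x(z)$ is at bounded distance from the points with parameter $u(z)$ of these geodesics. Their limits have no common endpoint, so these points stay in a compact set. By (P2), such paths link all the $\gamma_j$, and the first assertion follows.

Suppose that $h(z)-t\to0$ for some zeros $z$. Along a subsequence, choose $\delta\to0$ and $R\to\infty$ so that $h(z)-t\leq\delta/R$ and no zero is at distance between $\delta/R$ and $R\delta$ from $z$. Let $\Omega$ be the ball of radius $\delta$ about $z$ in $U$, and let $\nu\geq1$ be the number of zeros in it. The boundary of $\Omega$ consists of $\nu+1$ segments of $\partial U$ and $\nu+1$ circular arcs.

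The function $\omega$ is bounded by the sum of the Green functions of $U$ with poles at the zeros. Each circular arc is the middle of a conformally long band that separates $U$, has its long sides on $\partial U$, and contains no zeros. Hence $\omega\to0$ and $\delta|\nabla\omega|\to0$ on the arcs. Consequently, the length of $x(\partial\Omega)$ tends to $0$, and so does the area $\int_\Omega\sinh\omega\cosh\omega$ of $x(\Omega)$.

Green's formula now shows that $\int\omega_h$ over the $\nu+1$ segments tends to $2\pi\nu$. So one curve of symmetry turns by at least $\pi-o(1)$ along an arc that shrinks to a point of $\HH$. This curve is embedded, so it bounds a convex region. Its two ideal endpoints must then have the same limit, which is impossible in $\mathcal X_k$.
\end{proof}

\subsection{Counting the solutions}
Suppose that a sequence as in Lemma~\ref{lem:knoid-compact} diverges. By (P3), some zeros have diverging height. Cut along all the strips with diverging height, including those that end on $\partial U$.

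A piece containing a highest zero converges to some $X_{1,q'}$, which is a Scherk graph by~\cite{HTTW}. Its upper sides are the $\gamma_j$ with $j$ in some set $S$, so $D_S=0$. Below each of its lower sides $a_l$ there is a part of the surface associated with the configuration $\alpha_l$ formed by $a_l$ and the geodesics $\gamma_j$ behind it. This part is a strip if there are no such $\gamma_j$, and an element of some $\mathcal N_{k_l}$ otherwise. If one of these parts also diverges, the same argument gives a second set $S'$ with $D_{S'}=0$.

Thus $\mathcal E_k\to\mathcal X_k$ has a degree $\hat n\in\mathbb Z_2$ wherever no $D_S$ vanishes. We set $\hat n=1$ for a single geodesic.

\begin{proof}[Proof of Theorem~\ref{thm:knoids}]
Let $\tau(\alpha)=\sum_\pi\prod_{A\in\pi}\hat n(A)$, where $\pi$ runs over the non-crossing partitions of a configuration $\alpha$. We prove by induction on $k$ that $\tau(\alpha)=1$ exactly when $\alpha$ is minimizing. By~\eqref{eqn:cumulant}, this gives $\hat n=n$.

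The claim is clear for $k=1$, and it holds on minimizing configurations by~\eqref{eqn:necessary}. Any configuration can be joined to a minimizing one by shrinking the geodesics. The hypersurfaces $D_S=0$ are smooth and meet each other in codimension $2$. So it suffices to compare the jumps at a point where a single $D_S$ vanishes.

The pasting of Section~\ref{sec:disks} can be performed along all the $a_l$ at once. Its parameters are the Scherk graph, its height $T$ above $t$, the lower parts, and one shift for each lower part that is not a strip. They add up to $2k-3$. The pieces lie over disjoint regions, so for large $T$ the result is embedded exactly when the lower parts are. The proof of Lemma~\ref{lem:wall} shows that $\hat n(\alpha)$ jumps by
\[J(S)\prod_l\hat n(\alpha_l),\]
where $J(S)$ is the degree of the boundary map of Scherk graphs at the polygon of $S$. By the Jenkins--Serrin theorem~\cite{CR,MRR}, $J(S)=1$ if $D_{S'}>0$ for all $S'\subsetneq S$ with $|S'|\geq2$, and $J(S)=0$ otherwise.

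The same formula applies to each block containing $S$, and the degrees of the other blocks do not jump. Non-crossing partitions with $S$ inside one block correspond to independent non-crossing partitions of the $\alpha_l$. Hence $\tau$ jumps by $J(S)\prod_l\tau(\alpha_l)$. By induction, this equals $1$ if and only if $J(S)=1$ and every $\alpha_l$ is minimizing.

We must check that this condition is equivalent to $D_{S'}>0$ for all $S'\neq S$ with $|S'|\geq2$, which is when the right-hand side of~\eqref{eqn:cumulant} jumps. If $S'\supset S$, then $D_{S'}$ is the sum of $D_S=0$ and the corresponding quantities for subsets of the $\alpha_l$. Here $D=0$ for sets with fewer than two elements. This proves the equivalence for the sets $S'$ that contain $S$, are contained in $S$, or lie behind a single $a_l$.

For any other $S'$, the polygons of $S$ and $S'$, enlarged by the half-planes behind their $\gamma_j$, are convex sets that meet. Comparing their perimeters with those of their union and intersection, and straightening the boundaries, we get
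\[D_S+D_{S'}\geq D_{S\cup S'}+D_{S\cap S'}.\]
So $D_{S'}>0$ follows from the previous cases. This completes the induction.

Finally, if $D_S<0$ for some $S$, take such an $S$ minimal under inclusion. Then~\eqref{eqn:cumulant} gives $n(S)=1$. The resulting surface lies over the polygon of $S$, so it is disjoint from the remaining planes, which we add as separate components. Conversely, a component with only one planar end is a plane by the maximum principle, and any other component gives $D_S<0$ by~\eqref{eqn:necessary}.
\end{proof}

\section{Surfaces with total curvature $-4\pi$}\label{sec:4pi}

We first study $T_a$. In the coordinate $\zeta=z/a$ we have $\Phi=a^3(\zeta^2-1)\,\df\zeta$, so the flat metric and $\omega$ depend only on $|a|$. Changes of coordinate and ambient reflections allow us to assume $0\leq\arg a\leq\frac\pi6$. Put $c=\cos(3\arg a)\in[0,1]$.

By uniqueness, $\omega$ is odd under $\zeta\mapsto-\bar\zeta$. By the maximum principle, it vanishes only on the imaginary axis $L$. Let $\rho$ be the flat arc length along $L$, measured from $\zeta=0$, so that $u=c\rho$ there. After a reflection of $\HH$ if necessary, $*\df\omega=\kappa\,\df\rho$ along $L$, where $\kappa>0$ is even in $\rho$ and $\kappa=O(|\rho|e^{-|\rho|})$.

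The function $|\omega|$ is subharmonic away from the zeros, so it is smaller than $\big|\log|p/q|\big|$ off $L$. Since $\arg(p/q)$ varies by $2\pi$ along $L$, we get
\[0<\theta:=\int_L\kappa<2\pi.\]
By Lemmas~\ref{lem:omega} and~\ref{lem:smooth}, $\theta\to0$ as $|a|\to\infty$ and $\theta\to2\pi$ as $a\to0$.

At $a=0$ we have $\omega\equiv0$. Choose the signs there so that $[i,i+1]=1$, which gives $\eta_{i+2}=-\eta_i$. By continuity, we have $[i,i+1]=1$ and $\eta_{i+6}=-\eta_i$ for all $a$.

\begin{lemma}\label{lem:nospike}
If $c<1$, then $\xi_{i-1}\neq\xi_{i+1}$ for all $i$.
\end{lemma}

\begin{proof}
Along $L$ we have $|h|=\sqrt{1-c^2}\,|\rho|$. So $\omega$ has a strict sign, say positive, in a sector $|h|<\delta|u|$ of $E_i$. Fix a small $\varepsilon>0$. For large $\ell$, a multiple of $e^{-(1+\varepsilon)|u|}\cos(h/\ell)$ is a lower barrier for $\omega$ in a half-strip. Outside the sector, $r$ exceeds $(1+\delta')|u|-C$ for some $\delta'>0$. Hence, on a vertical line of $E_i$ with $|u|$ large,
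\[\int\sinh\omega\,\df h\geq\mathrm{const}\cdot e^{-(1+\varepsilon)|u|}.\]
If $\xi_{i-1}=\xi_{i+1}$, the limits of $F$ at both ends of this line agree up to sign. Integrating~\eqref{eqn:frame} to first order then shows that the integral is $O(e^{-2(1-\varepsilon)|u|})$, a contradiction.
\end{proof}

For $s\in(-1,1)$, let $(A_s,B_s)$ be the solution of
\begin{equation}\label{eqn:ode}
A'=-\tfrac12\kappa e^{-s\rho}B,\qquad B'=\tfrac12\kappa e^{s\rho}A,\qquad(A,B)(-\infty)=(1,0).
\end{equation}
The coefficients are integrable, so the solution has a limit $(\alpha(s),\beta(s))$ at $+\infty$, which is continuous in $s$. Note that $\alpha(0)=\cos\frac\theta2$ and $\beta(0)=\sin\frac\theta2$.

\begin{lemma}\label{lem:hexagon}
If $c<1$, the numbers $[1,4]$, $[2,5]$, $[3,6]$ are, in some order, $\alpha(c)$, $\alpha(-c)$ and a number smaller than $-1$. Moreover, $|\alpha|<1$ on $(-1,1)$. If $\alpha(s_0)\geq0$, then $\alpha(s_1)>0$ for all $s_1>s_0$.
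\end{lemma}

\begin{proof}
The line $L$ ends within cones of two opposite half-planes, which we relabel as $V_4$ and $V_1$. Along $L$, \eqref{eqn:frame} becomes
\[G'=\frac\kappa2\,G\begin{pmatrix}0&e^{c\rho}\\-e^{-c\rho}&0\end{pmatrix},\quad\text{so}\quad G(-\infty)^{-1}G(+\infty)=\begin{pmatrix}\alpha(c)&\beta(c)\\-\beta(-c)&\alpha(-c)\end{pmatrix}.\]
Thus, up to signs, $\alpha(\pm c)$ are $[1,4]$ and $[2,5]$, and $\beta(\pm c)$ are $[1,5]$ and $[2,4]$. The signs do not depend on $a$. For $c=0$ and $a\to0$, both $\alpha(0)$ and $[i,i+3]$ tend to $-1$. Hence $\{[1,4],[2,5]\}=\{\alpha(c),\alpha(-c)\}$.

Let $c$ vary with $|a|$ fixed. Lemma~\ref{lem:nospike} and~\eqref{eqn:plucker} show that $\beta\neq0$ and $\alpha\neq-1$ on $(-1,1)$. By continuity, $\alpha>-1$. The vector $(A_s,B_s)$ turns strictly counterclockwise. Its total angle is continuous in $s$, equals $\frac\theta2<\pi$ at $s=0$, and is never $\pi$. Therefore $B_s>0$, the function $A_s$ is decreasing, and $\alpha<1$.

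The matrix $([i,j])$, with $i$ odd and $j$ even, has rank $2$. The vanishing of its determinant reads
\[2+[1,4]+[2,5]+[3,6]=[1,4]\,[2,5]\,[3,6].\]
It follows that
\[[3,6]+1=-\frac{(1+[1,4])(1+[2,5])}{1-[1,4]\,[2,5]}<0.\]

Finally, suppose that $\alpha(s_0)\geq0$, so that $A_{s_0}>0$. By~\eqref{eqn:ode}, the function
\[A_{s_1}B_{s_0}-e^{(s_0-s_1)\rho}A_{s_0}B_{s_1}\]
vanishes at $-\infty$ and has derivative $(s_1-s_0)e^{(s_0-s_1)\rho}A_{s_0}B_{s_1}>0$. Its limit at $+\infty$ is $\alpha(s_1)\beta(s_0)$, so $\alpha(s_1)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4pi}]
By~\eqref{eqn:GB}, the triple $(g,k,m)$ is $(1,1,1)$, $(0,2,2)$ or $(0,1,3)$. The first is impossible, since a surface with a single planar end is a plane. The second gives the horizontal catenoids~\cite{HNST,HMR}. In the third case we apply Theorem~\ref{thm:disks}. If $p$ or $q$ is constant, the surface is a Scherk graph~\cite{HTTW}. Otherwise it is some $T_a$.

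The flat metric determines $|a|$, and the slope of $L$ determines $c$, so the $T_a$ in the statement are pairwise non-congruent. A vertical geodesic in $T_a$ must lie in $L$, and $L$ is one exactly when $c=0$. Hence the twisted Scherk surfaces have $\arg a=\frac\pi6$.

Let us prove (a). If $c=1$, the reflection in $L$ is a symmetry with respect to a horizontal plane. It exchanges the two other lines of the level set $h=0$, which therefore have the same image. So $T_a$ is not embedded.

Assume that $c<1$. By~\eqref{eqn:plucker}, the sides $\sigma_i$ and $\sigma_{i+2}$ cross exactly when $-1<[i,i+3]<0$. By Lemma~\ref{lem:hexagon}, there is such a crossing if and only if $\alpha(-c)<0$. In that case two sheets of $T_a$ intersect. It remains to show that $T_a$ is embedded when $\alpha(-c)\geq0$.

If $c=0$, this condition says that $\theta\leq\pi$. The line $L$ is a vertical geodesic, and the real axis of $\zeta$ is a horizontal geodesic of symmetry. On each side of $L$, the map $x$ is a local diffeomorphism. Its boundary curve consists of two rays enclosing the angle $\theta$, and the two geodesics that join their endpoints to the endpoint of the bisector. This is a Jordan curve, so each half is a graph over a domain inside a sector of angle $\theta$. The two sectors are opposite, and hence $T_a$ is embedded.

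If $c>0$, Lemma~\ref{lem:hexagon} gives $\alpha(\pm c')>0$ for $0\leq c'<c$. By Lemma~\ref{lem:nospike}, the polygons with the same $|a|$ and these values $c'$ are embedded. By Section~\ref{subsec:embedded}, embeddedness propagates from $c'=0$ to all of them. The limit $T_a$ is then a finite unbranched cover of an embedded surface. The cover is trivial, because no non-trivial finite group acts freely on a plane. Since $\alpha(0)>0$ for large $|a|$, the embedded examples contain an open set.

As for (b), a disk bounded by a hexagon with distinct vertices is either a Scherk graph or some $T_a$ with $c<1$, because the symmetry of the case $c=1$ identifies vertices. In the first case, the Jenkins--Serrin conditions say that no diagonal is overlapping or tangent. In the second, Lemma~\ref{lem:hexagon} shows that exactly two diagonals overlap and none is tangent.

Conversely, the three diagonals of a hexagon interlace pairwise, so $N(\Gamma)$ is one plus the number of overlapping diagonals. If $N(\Gamma)$ is odd, then $\Gamma$ bounds some $X_{p,q}$ with $(p,q)\in\M_3$ by the proof of Theorem~\ref{thm:plateau}. This surface is unbranched. Otherwise $p=q$ or $(p,q)$ would have a common zero of degree one, which is the same case, and then $\omega\equiv0$ and the polygon would have only two distinct vertices.
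\end{proof}

\end{document}
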